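\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CIN}{C^\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\git}{/\!\!/}
\newcommand{\sred}{/\!\!/\!\!/}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\hook}{\lrcorner\,}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
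\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Differential Forms, Vector Fields, and Reflexivity\\ on Singular Symplectic Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We determine the diffeological de Rham complex of the symplectic quotient of an arbitrary Hamiltonian action of a compact Lie group. A form on the top stratum is diffeological exactly when it is locally a smooth combination of algebraic forms on the smooth locus of the complexified quotient. The complex depends only on the ring of smooth functions, and it is functorial for all smooth maps between symplectic quotients.

We apply this to the reduced symplectic form, which turns out to be non-degenerate across the singularities: it identifies multiderivations of the diffeologically smooth functions with forms. Consequently, Poisson cohomology equals singular cohomology, and Moser's theorem holds. We also show that the quotient is a Fr\"olicher space if and only if its local models are normal.

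The proof uses a general theorem, established here, that reflexive differentials on a klt variety, and $h$-differentials on any complex variety, pull back to smooth forms along $\CIN$ maps.

\section{Introduction}

Let a compact Lie group $K$ act on a symplectic manifold with equivariant momentum map $\mu$, and let $X=\mu^{-1}(0)/K$. Sjamaar and Lerman \cite{SL} showed that $X$ is stratified by symplectic manifolds, and Arms, Cushman and Gotay \cite{ACG} gave it a Poisson algebra $\CIN(X)$. To do symplectic geometry on $X$ itself one needs differential forms as well. They should depend only on $X$, they should satisfy de Rham's theorem, and the symplectic form should convert $1$-forms into vector fields.

Two complexes have been proposed. Sjamaar \cite{Sja} uses forms on the top stratum that come from the ambient manifold. He proves a de Rham theorem, and points out that the definition appears to depend on how $X$ is presented as a quotient. Watts \cite{W} uses the forms of the quotient diffeology. He shows that the two complexes agree when $0$ is a regular value, and that in general every Sjamaar form extends to a diffeological one. Which forms on the top stratum are diffeological at a critical value is left open there and in \cite[Appendix B]{KW}. The quotient diffeology, too, is defined through the presentation. As for non-degeneracy, Herbig, Clavijo Esquivel and Seaton \cite{HCS} construct a symplectic form on the derivations of a linear symplectic orbifold, and suggest that one exists on singular symplectic quotients under largeness assumptions.

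In this paper we compute the diffeological complex with no hypothesis on the action, and show that it has all three of the desired properties. Near each point, $X$ is a semialgebraic set with a natural complexification $Y$. Our main result (Theorem \ref{t:main}) says that four conditions on a form on the top stratum are equivalent. The first is that it is diffeological. The second is that it pulls back along every map into $X$ that is smooth for $\CIN(X)$, whether or not the map lifts to $\mu^{-1}(0)$. The third is that it is locally a $\CIN(X)$-linear combination of algebraic forms on the smooth locus of $Y$. The fourth is that its values on Hamiltonian vector fields are diffeologically smooth. We now outline the sections.

Section \ref{s:smooth} reviews the smooth structures on $X$. In Section \ref{s:complex} we collect the algebraic geometry of $Y$. We need to know that its normalisation has canonical singularities and is one-to-one over $X$ (Proposition \ref{p:normalisation}).

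Section \ref{s:pullback} does not involve symplectic geometry. Kebekus \cite{Keb} showed that algebraic forms on the smooth locus of a klt variety pull back along all morphisms from smooth varieties. We prove that they pull back smoothly along $\CIN$ maps (Theorem \ref{t:pullback}). The simplest case of our statement is the theorem of Joris \cite{Jor} that a function with smooth square and cube is smooth.

Section \ref{s:homogeneous} goes in the opposite direction. The zero level of a quadratic momentum map receives many polynomial maps from $\RR^2$. We use them to show that a homogeneous diffeological form is algebraic (Theorem \ref{t:homogeneous}).

Section \ref{s:main} contains the main theorem. It follows that the de Rham complex is an invariant of the differential space $(X,\CIN(X))$ (Corollary \ref{c:functorial}). In degree zero we obtain a version of Boman's theorem \cite{Bom}: the diffeologically smooth functions form the normalisation of $\CIN(X)$. So $X$ is reflexive in the sense of \cite{W} exactly when the varieties $Y$ are normal (Corollary \ref{c:reflexive}). For sets with dense interior, theorems of Boman type are due to Rainer \cite{Rai}.

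In Section \ref{s:vector} we prove that the reduced form is non-degenerate (Theorem \ref{t:nondeg}), compute Poisson cohomology (Corollary \ref{c:poisson}), and prove Moser's theorem (Corollary \ref{c:moser}). We also show that every derivation has a local flow and that the orbits of these flows are the orbit-type strata (Theorem \ref{t:flows}). This answers the two questions in Chapter 4 of \cite{W}.

We work at the zero level throughout. Other levels reduce to this one by the shifting trick.

\section{Smooth Structures on Symplectic Quotients}\label{s:smooth}

This section fixes notation. Our references for diffeology and differential spaces are \cite{IZ} and \cite{W}. Functions and forms are complex-valued until Section \ref{s:vector}; real statements follow by taking real parts.

Let $K$ act on $(M,\omega)$ as above, and put $Z=\mu^{-1}(0)$ and $X=Z/K$. The \emph{top stratum} $X^\circ$ is the union of the open orbit-type strata. It is a dense symplectic manifold, whose form we also call $\omega$. We write $Z^\circ$ for its preimage in $Z$, and $O^\circ=O\cap X^\circ$ for an open set $O$. The Hamiltonian vector field of a function $f$ on $X^\circ$ is $\xi_f$.

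\begin{definition}[Functions, Plots and Forms]
The ring $\CIN(X)$ consists of the functions induced by invariant smooth functions on $M$. Let $U\subseteq\RR^n$ be open. A map $c:U\to X$ belongs to the \emph{quotient diffeology} $\cD$ if it locally lifts to smooth maps into $M$ with image in $Z$. It belongs to the larger diffeology $\Pi\CIN(X)$ if $f\circ c$ is smooth for every $f\in\CIN(X)$.

A \emph{$p$-form} for a diffeology assigns a $p$-form $c^*\sigma$ on $U$ to each plot $c$, compatibly with smooth reparametrisations. We write $\Omega^p(X)$ for the $p$-forms of $\cD$, and call them \emph{diffeological}. We put $\cA(X)=\Omega^0(X)$.
\end{definition}

\begin{definition}[Linear Quotients]
A \emph{linear quotient} is the symplectic quotient of a unitary $K$-module $V$ with its quadratic momentum map. Writing $V=V^K\oplus V_1$, we have $X=V^K\times X_1$, where $X_1$ is the quotient of $V_1$. The stratum through the origin is $V^K\times\{0\}$.
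\end{definition}

\begin{theorem}[Linear Charts]
Each point of a symplectic quotient has a neighbourhood that is identified with a neighbourhood of the origin in a linear quotient. The identification preserves $\CIN$, $\cD$, the strata, and their symplectic forms.
\end{theorem}
\begin{proof}
See \cite{SL}. Near an orbit with stabiliser $H$, the set $Z$ is $K\times_HZ_V$, where $Z_V$ is the zero level in the symplectic slice $V$.
\end{proof}

\begin{theorem}[Kempf--Ness]\label{t:KN}
Let $X$ be the linear quotient of $V$, and let $G=K_\CC$. For $z\in Z$ the orbit $G\cdot z$ is closed and $G_z=(K_z)_\CC$. The map $X\to V\git G$ is a homeomorphism. It takes $X^\circ$ diffeomorphically onto the principal stratum $Q$ of $V\git G$. In particular, $X^\circ$ is connected.
\end{theorem}
\begin{proof}
See \cite{KN} and \cite{Sch89}.
\end{proof}

We will use without comment Schwarz's theorem \cite{Sch75} that an invariant smooth function on $V$ is a smooth function of generators of the invariant polynomials.

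\begin{lemma}[Forms are Determined on the Top Stratum]\label{l:unique}
A form for $\cD$ or for $\Pi\CIN(X)$ that vanishes on $X^\circ$ is zero.
\end{lemma}
\begin{proof}
Let $\sigma$ be the form and $c$ a plot. The strata are locally closed and locally finite. So on a dense open subset of its domain, $c$ locally takes values in one stratum. There, in a linear chart, $c(u)=(a(u),0)$ with $a$ a smooth map into $V^K$. Choose $x\in X_1^\circ$. Then $(t,u)\mapsto(a(u),tx)$ is a plot of $\cD$ for small $t$, with values in $X^\circ$ for $t\neq0$. The pullback of $\sigma$ by it vanishes by continuity. Setting $t=0$, we see that $c^*\sigma$ vanishes on a dense set.
\end{proof}

We may therefore regard forms on $X$ as forms on $X^\circ$.

\section{The Complexified Quotient}\label{s:complex}

The complexification of a linear quotient was studied by Herbig, Schwarz and Seaton \cite{HSS}. They show that it has symplectic singularities, and in particular is normal, if the identity component of $K$ is a torus, if $K=\mathrm{SU}(2)$, or if $V$ is $3$-large; see also \cite{FL}. We need a weaker statement for every representation, which is Proposition \ref{p:normalisation}.

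For a reductive group $G$ and a complex symplectic $G$-module $E$, let $\mu^\eta(e)=\frac12\omega(\eta e,e)$ for $\eta\in\g$. Put $N=\mu^{-1}(0)$, and let $E\sred G$ be $N\git G$ with its reduced structure. Its \emph{strata} are the connected components of the sets of closed orbits with a given conjugacy class of stabilisers. The next lemma is the symplectic slice theorem (compare \cite{HSS}); we include the proof to keep track of real points.

\begin{lemma}[Slices]\label{l:slice}
Let $x\in N$ have a closed orbit, with stabiliser $H$, and let $W=(\g x)^\omega/\g x$. There is an isomorphism of complex analytic germs $(E\sred G,[x])\cong(W\sred H,0)$ that preserves stabilisers and reduced symplectic forms. If $E=V\otimes_\RR\CC$, $G=K_\CC$ and $x\in Z$, it can be chosen to restrict to a linear chart of $X$.
\end{lemma}
\begin{proof}
Choose $H$-stable decompositions $\g=\mathfrak h\oplus\mathfrak l$ and $E=\g x\oplus C\oplus W$, with $C$ isotropic and dual to $\g x$, and $W=(\g x\oplus C)^\omega$. On the Luna slice $x+C+W$, the form $\omega$ and the $\mathfrak h$-component of $\mu$ are pulled back from $W$. The derivative at $x$ of the $\mathfrak l$-component vanishes on $W$ and maps $C$ isomorphically onto $\mathfrak l^*$. So the zero set of this component projects to $W$ by an equivariant map that is \'etale at $x$. Luna's slice theorem and fundamental lemma \cite{Lun73} now give the isomorphism.

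In the real case make all choices over $\RR$. The implicit function theorem then identifies a neighbourhood of $K\cdot x$ in $Z$ with a neighbourhood of the zero section in $K\times_{K_x}Z_{W_\RR}$. This gives a linear chart.
\end{proof}

We have $W\sred H=W^H\times(W_1\sred H)$, where $W_1=(W^H)^\omega$. Hence the strata are smooth varieties of even dimension. Moreover, the closure of a stratum is a union of strata, and is locally a product along each of them.

For the rest of this section $X$ is the linear quotient of $V$, and $G=K_\CC$. We identify $E=V\otimes_\RR\CC$ with $V\oplus V^*$, so that $z\in V$ becomes $(z,\bar z)$. Then
\[
N=\{(v,w)\mid w\text{ annihilates }\g v\}.
\]
The following observation is a consequence of Theorem \ref{t:KN}.
\begin{equation}\label{e:closed}
\text{If $z\in Z$ and $G_z$ fixes $w\in V^*$, then $G\cdot(z,w)$ is closed, with stabiliser $G_z$.}
\end{equation}
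Indeed, this orbit is a graph over $G\cdot z$. In particular $X$ embeds in $E\sred G$ as a closed semialgebraic subset.

\begin{definition}[Complexification]
The \emph{complexification} $Y$ of $X$ is its Zariski closure in $E\sred G$. We denote the normalisation by $\nu:\tY\to Y$.
\end{definition}

The connected set $X^\circ$ lies in a single stratum $S$. By Lemma \ref{l:slice}, the pair $(S,X^\circ)$ is locally isomorphic to $(\CC^{2n},\RR^{2n})$, where $2n=\dim X^\circ$. So $Y=\overline S$ is irreducible, and $Y\smallsetminus S$ has codimension at least two.

We call $V$ \emph{free} if $K$ acts freely on $Z^\circ$. In that case the preimage $V^+$ of $Q$ in $V$ is a principal $G$-bundle over $Q$. The set
\[
N^+=N\cap(V^+\times V^*)
\]
is a vector bundle over $V^+$, and $N^+/G=T^*Q$. This is an open subset of $S$ containing $X^\circ$.

\begin{lemma}[Reduction to the Free Case]\label{l:free}
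Let $H$ be the stabiliser of a point of $Z^\circ$. Put $V'=V^H$ and $K'=N_K(H)/H$, and use primes for the associated spaces. Then $V'$ is free, $Z'=Z\cap V'$, and $X'^\circ=X^\circ$. The map $Y'\to Y$ is finite and birational, so $\tY'=\tY$.
\end{lemma}
\begin{proof}
For $v\in V^H$, the covector $\mu(v)$ is fixed by $H$ and annihilates $\mathfrak h$. Such covectors form the dual of the Lie algebra of $K'$. So $Z'=Z\cap V'$. The points of $Z$ with stabiliser exactly $H$ are the points of $Z'$ with trivial stabiliser. They make up $Z'^\circ$, and two of them are $K$-conjugate only if they are $K'$-conjugate. Thus $X'^\circ=X^\circ$.

The map $E^H\git G'\to E\git G$ is finite by a theorem of Luna \cite{Lun75}. So $Y'\to Y$ is finite and surjective. It remains to see that it is injective on $T^*Q'$. Let $(v,w)$ and $(v',w')$ in $N'^+$ have the same image. Then $v$ and $v'$ have the same image in $Q=Q'$. After applying $G'$ we may assume that $v=v'\in Z'^\circ$. By \eqref{e:closed} both $G$-orbits are closed, and hence equal. So $w'\in G_v\cdot w=\{w\}$.
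\end{proof}

The action $s\cdot(v,w)=(v,sw)$ of $\CC^\times$ preserves the strata, and so it acts on $Y$ and $\tY$. We call it the \emph{fibre action}.

\begin{proposition}[The Normalisation]\label{p:normalisation}
\leavevmode
\begin{enumerate}
\item The form $\omega$ extends to an algebraic symplectic form on $\tY_\reg$, and $\tY$ has canonical singularities.
\item The fixed locus of the fibre action on $\tY$ maps isomorphically onto $V\git G$.
\item The map $\nu$ is one-to-one over $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{l:free} we may assume that $V$ is free. The reduced form on $S$ is symplectic and $\tY\smallsetminus S$ has codimension at least two. So $\omega$ is symplectic on $\tY_\reg$, and $\omega^n$ trivialises the canonical sheaf of $\tY$. It suffices to show that $\omega^n$ is square integrable over compact subsets of $Y$, since it then extends holomorphically to any resolution.

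We prove this integrability for the set of closed free orbits in $W\sred H$, for every reductive $H$ and symplectic module $W$. This set is empty or has dimension $2m=\dim W-2\dim H$. The argument is the complex analogue of the volume estimate in \cite{Sja}, and goes by induction on the dimension and number of components of $H$. Splitting off a factor, we may assume that $W^H=0$, and also that $m>0$. Away from the origin the stabilisers are proper subgroups, so the measure $|\omega^m|^2$ is locally finite there by Lemma \ref{l:slice}. Dilation by $\frac12$ multiplies this measure by $2^{-4m}$. Summing over dyadic shells shows that it is finite near the origin.

(2) Grade $\cO(\tY)$ by the fibre action. Since $T^*Q'$ is open in $\tY$, all weights are non-negative, and $\cO(\tY)_0\subseteq\cO(Q')$ lies in the function field of $V\git G$. This ring is integral over $\cO(Y)_0=\cO(V)^G$, which is normal. So it equals $\cO(V)^G$.

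(3) Let $z\in Z$. The fibre $\nu^{-1}([z,0])$ is finite and invariant, so it consists of fixed points. By (2) it is a single point. By \eqref{e:closed} the points $[z,s\bar z]$, $s\in\CC$, lie in one stratum. The cardinality of a fibre of $\nu$ is the number of analytic branches of $Y$, and this is constant along a stratum. So the fibre over $[z,\bar z]$ is a single point.
\end{proof}

\begin{definition}[Algebraic Forms]
An \emph{algebraic form} on $X$ is a regular differential form on the variety $Y_\reg$, or equivalently on $\tY_\reg$. These forms make up a finitely generated $\cO(Y)$-module $\Omega_\alg(X)$, graded by their \emph{weight} under dilations of $V$. We identify them with their restrictions to $X^\circ$.

Let $O\subseteq X$ be open. A form on $O^\circ$ is of \emph{algebraic type} if near each point of $O$ it is a finite sum $\sum f_j\sigma_j$ with $f_j\in\CIN(X)$ and $\sigma_j\in\Omega_\alg(X)$.
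\end{definition}

\begin{lemma}[Change of Chart]\label{l:change}
Let $x\in X$, and let $X_W$ be the linear chart at $x$ given by Lemma \ref{l:slice}. A form of algebraic type near the origin of $X_W$ is of algebraic type near $x$ on $X$.
\end{lemma}
\begin{proof}
If a holomorphic germ vanishes on the cone $X_W$, then so do its homogeneous components, and hence it vanishes on the complexification $Y_W$. So the isomorphism of Lemma \ref{l:slice} maps $(Y_W,0)$ into $(Y,x)$. These germs have the same dimension, and the second is irreducible by Proposition \ref{p:normalisation}(3). Hence they correspond. An algebraic form on $X_W$ thus becomes a holomorphic form on $Y_\reg$ near $x$. This is a section of the analytification of the coherent sheaf $\nu_*((\Omega^p_{\tY})^{**})$. So it is a combination of algebraic forms on $X$ with holomorphic coefficients, and these coefficients are smooth on $X$.
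\end{proof}

\section{Pullbacks of Algebraic Forms by Smooth Maps}\label{s:pullback}

In this section $Y$ is an arbitrary reduced affine variety over $\CC$. A smooth map into $Y$ has a Taylor series at each point, along which suitable algebraic forms can be pulled back. The difficulty is to show that these formal pullbacks fit together smoothly, since the map may have infinite order of contact with the singular locus on a complicated set. We prove that formal pullback commutes with specialisation over valuation rings, and apply this to a ring of asymptotic numbers in the sense of Robinson \cite{LR}. Valuation rings were used to study forms on singular varieties in \cite{HKK}.

\begin{definition}[$h$-Forms]
An \emph{$h$-form} $\sigma$ of degree $p$ on $Y$ assigns a regular $p$-form $f^*\sigma$ to every morphism $f$ from a smooth variety to $Y$, compatibly with composition. It \emph{vanishes on} a closed subset if $f^*\sigma=0$ whenever $f$ maps into that subset.
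\end{definition}

These are the $h$-differentials of Huber and J\"order \cite[Theorem 1]{HJ}. Every K\"ahler form defines one.

\begin{theorem}[Kebekus, Huber--J\"order]\label{t:klt}
If $Y$ has klt singularities, for example canonical ones, then every regular form on $Y_\reg$ extends uniquely to an $h$-form on $Y$.
\end{theorem}
\begin{proof}
See \cite{Keb} and \cite[Theorem 2]{HJ}.
\end{proof}

By Popescu's theorem \cite{Pop}, a regular Noetherian $\CC$-algebra $B$ is a filtered colimit of smooth ones. Any homomorphism $\gamma:\cO(Y)\to B$ factors through one of these. So an $h$-form has a pullback $\gamma^*\sigma\in\Omega^p_{B/\CC}$, which is natural in $B$. We can evaluate it on $\CC$-derivations of $B$.

\begin{lemma}[The Valuative Estimate]\label{l:estimate}
Let $\tau$ be an $h$-form of degree $p$ on $Y$ that vanishes on the zero set of $g_1,\dots,g_s\in\cO(Y)$. There is an integer $e\geq1$ with the following property. Let $F\supseteq\CC$ be a field with a non-archimedean absolute value that is trivial on $\CC$. Let $\gamma:\cO(Y)\to F$ take values in the unit ball. Let $D_1,\dots,D_p$ be $\CC$-derivations of $F$ with $|D_jx|\leq|x|$ for all $x$. Then
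\[
|\gamma^*\tau(D_1,\dots,D_p)|^e\leq\max_i|\gamma(g_i)|.
\]
In particular, taking $g_1=1$, every $h$-form satisfies $|\gamma^*\tau(D_1,\dots,D_p)|\leq1$.
\end{lemma}
\begin{proof}
We use Noetherian induction on $Y$. We may assume that $Y$ is irreducible and that some $g_i$ is non-zero. Choose a resolution $\pi:Y'\to Y$ on which the $g_i$ generate the ideal of a simple normal crossings divisor $\sum a_iE_i$, with all $a_i\geq1$. If $\Spec F$ maps into the proper closed subset over which $\pi$ is not an isomorphism, the inductive hypothesis applies. Otherwise, by properness, $\gamma$ lifts to a map from the spectrum of the unit ball to $Y'$.

Near the image of the closed point choose \'etale coordinates $x_1,\dots,x_m$ in which the $E_i$ are given by $x_i=0$ for $i\leq l$. Write $\pi^*\tau=\sum b_Jdx_J$. This form restricts to zero on each $E_i$. So $b_J$ is divisible by the product of those $x_i$ with $i\leq l$ and $i\notin J$. Since $|D_jx_i|\leq|x_i|\leq1$, we get
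\[
|\gamma^*\tau(D_1,\dots,D_p)|\leq|x_1\cdots x_l|.
\]
On the other hand $\max|\gamma(g_i)|=\prod_{i\leq l}|x_i|^{a_i}$. Any $e\geq\max a_i$ works in this case.
\end{proof}

Now fix a finite surjective morphism $\nu:\tY\to Y$ of affine varieties and an $h$-form $\sigma$ of degree $p$ on $\tY$. Partition $Y$ into finitely many smooth irreducible \emph{pieces}
\[
Y_i=V(I_i)\smallsetminus V(h_i),
\]
where $I_i$ is a prime ideal, such that $\nu^{-1}(Y_i)_{\mathrm{red}}\to Y_i$ is \'etale. Fix generators of each $I_i$. Call a piece \emph{simple} if this covering has degree one.

Over a simple piece, $\sigma$ is a regular form $\beta/h_i^a$, where $\beta$ is a K\"ahler form on $Y$. Then $h_i^{a+1}\sigma-h_i\beta$ vanishes on $\nu^{-1}V(I_i)$. Indeed, on a connected smooth variety mapping to this set, either $h_i$ vanishes or a dense open subset maps to $Y_i$. After renaming, we have K\"ahler forms $\beta_i$ on $Y$ such that
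\begin{equation}\label{e:tau}
\tau_i:=h_i\sigma-\beta_i\quad\text{vanishes on }\nu^{-1}V(I_i).
\end{equation}

\begin{definition}[Formal Pullback]
Let $T=(T_1,\dots,T_n)$, let $A$ be a $\CC$-algebra, and let $\gamma:\cO(Y)\to A[[T]]$ be a homomorphism. For a prime $\p$ of $A$, let $\gamma_\p$ be the induced map to $\kappa(\p)[[T]]$. The \emph{piece of $\p$} is the unique $Y_i$ with $\gamma_\p(I_i)=0$ and $\gamma_\p(h_i)\neq0$. We call $\gamma$ \emph{admissible} if the piece of every prime is simple.

In that case $\gamma_\p$ extends uniquely to a map $\tilde\gamma_\p$ from $\cO(\tY)$ to the fraction field of $\kappa(\p)[[T]]$. Its image lies in $\kappa(\p)[[T]]$, because this ring is normal. Fix indices $j_1,\dots,j_p$, and put
\[
\varphi(\p)=\tilde\gamma_\p^*\sigma(\partial_{j_1},\dots,\partial_{j_p})=\sum_\alpha\varphi_\alpha(\p)T^\alpha.
\]
\end{definition}

Since the extension is unique, $\varphi$ is compatible with homomorphisms $A\to A'$. For the same reason it is compatible with any $\CC$-algebra homomorphism between power series rings over fields that commutes with the $\partial_j$ and takes one admissible map to another.

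Call a subset of $\Spec A$ \emph{basic} if it is defined by the vanishing or non-vanishing of finitely many elements.

\begin{lemma}[Constructibility]\label{l:constructible}
Let $\gamma$ be admissible, and fix $\alpha$ and $\p$. There are a basic set $\Sigma\ni\p$ and elements $a,b\in A$, with $b$ nowhere zero on $\Sigma$, such that $\varphi_\alpha=a/b$ on $\Sigma$.
\end{lemma}
\begin{proof}
Let $Y_i$ be the piece of $\p$. Order monomials by degree and then lexicographically. Let $bT^{\alpha_0}$ be the first term of $\gamma(h_i)$ whose coefficient is not in $\p$. Let $\Sigma$ consist of the primes $\q\not\ni b$ that contain the earlier coefficients of $\gamma(h_i)$, and also all coefficients of degree less than $m$ of $\gamma(g)$, for each generator $g$ of $I_i$.

For $\q\in\Sigma$, apply Lemma \ref{l:estimate} on $\tY$ to $\tau_i$. Use the absolute value $2^{-\operatorname{ord}}$ on the fraction field of $\kappa(\q)[[T]]$ and the derivations $T_j\partial_j$. We find that
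\[
\gamma_\q(h_i)\,\varphi(\q)-\gamma_\q^*\beta_i(\partial_{j_1},\dots,\partial_{j_p})
\]
has order at least $m/e-p$. Choose $m$ so that this exceeds $|\alpha|+|\alpha_0|$. The coefficients of $T^{\alpha'+\alpha_0}$, for $\alpha'\leq\alpha$, then give a triangular linear system for the $\varphi_{\alpha'}(\q)$. Its entries and right-hand sides come from $A$, and its diagonal entries equal $b$. So $\varphi_\alpha$ is an element of $A$ divided by a power of $b$.
\end{proof}

\begin{lemma}[Specialisation]\label{l:special}
Let $A\supseteq\CC$ be a valuation ring with maximal ideal $\m$, and let $\gamma$ be admissible. Then $\varphi_\alpha(0)$ lies in $A$, and its residue is $\varphi_\alpha(\m)$.
\end{lemma}
\begin{proof}
First assume that $A$ has rank one. Embed its fraction field in a complete algebraically closed valued field $F$. For $r\in|F^\times|$ with $r<1$, let $B_r$ be the Tate algebra of series $\sum x_\alpha T^\alpha$ with $|x_\alpha|r^{|\alpha|}\to0$. It is a regular Noetherian domain with the multiplicative norm $|x|_r=\max|x_\alpha|r^{|\alpha|}$, and
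\[
A[[T]]\subseteq B_r\subseteq F[[T]].
\]
By integrality, $\tilde\gamma_0$ takes values in the unit ball of $B_r$. So $\varphi:=\varphi(0)$ lies in $B_r$. Lemma \ref{l:estimate}, with the derivations $T_j\partial_j$, gives $r^p|\varphi|_r\leq1$. Letting $r\to1$ shows that $\varphi\in A[[T]]$.

Let $Y_i$ be the piece of $\m$. For a generator $g$ of $I_i$, all coefficients of $\gamma(g)$ have absolute value less than one. Hence for each $m$ we have $|\gamma(g)|_r\leq r^m$ once $r$ is close enough to $1$. Put
\[
\psi=\gamma(h_i)\varphi-\gamma^*\beta_i(\partial_{j_1},\dots,\partial_{j_p}).
\]
For such $r$, Lemma \ref{l:estimate} applied to $\tau_i$ gives $|\psi_\alpha|r^{|\alpha|+p}\leq r^{m/e}$. Taking $m>e(|\alpha|+p)$ shows that $\psi_\alpha\in\m$. So the reduction $\bar\varphi$ satisfies
\[
\gamma_\m(h_i)\,\bar\varphi=\gamma_\m^*\beta_i(\partial_{j_1},\dots,\partial_{j_p})=\gamma_\m(h_i)\,\varphi(\m),
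\]
where the second equality is \eqref{e:tau}. As $\gamma_\m(h_i)\neq0$, we conclude that $\bar\varphi=\varphi(\m)$.

Now let the rank be arbitrary. The constructible topology on $\Spec A$ is compact. So finitely many of the sets $\Sigma$ of Lemma \ref{l:constructible} cover it, and they are defined by finitely many elements of $A$. For such an element $x$, if it is neither zero nor a unit, the largest prime not containing $x$ and the smallest prime containing $x$ are consecutive. Hence there is a chain $0=\p_0\subset\dots\subset\p_k=\m$ in which each pair $\p_j\subset\p_{j+1}$ is either consecutive or contained in one $\Sigma$. In both cases $\varphi_\alpha(\p_j)$ lies in the valuation ring $(A/\p_j)_{\p_{j+1}}$ and has residue $\varphi_\alpha(\p_{j+1})$. In the first case this ring has rank one, and in the second we use the formula $a/b$. Composing these specialisations proves the lemma.
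\end{proof}

We now come to the main result of this section. Embed $Y$ in some $\CC^k$. A map $c:U\to Y$ is \emph{smooth} if it is $\CIN$ as a map into $\CC^k$. Its Taylor series at $u$ is a homomorphism $\gamma_u:\cO(Y)\to\CC[[T]]$.

\begin{theorem}[Smooth Pullback]\label{t:pullback}
Let $\nu:\tY\to Y$ be a finite surjective morphism of complex affine varieties, and let $\sigma$ be an $h$-form on $\tY$. Let $X\subseteq Y$ be a closed semialgebraic set over which $\nu$ is one-to-one. Let $U\subseteq\RR^n$ be open and $c:U\to X$ smooth. Then each $\gamma_u$ is admissible, and there is a smooth form $c^*\sigma$ on $U$ whose Taylor series at every $u$ is $\tilde\gamma_u^*\sigma$. These pullbacks are compatible with smooth reparametrisations.
\end{theorem}
\begin{proof}
Let $B\subset U$ be a closed ball, and let $A$ be the ring of continuous complex functions on $B$. The Taylor series of $c$ define a homomorphism $\gamma:\cO(Y)\to A[[T]]$.

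We first show that $\gamma$ is admissible. Let $Y_i$ be a piece that is not simple, so that it misses $X$. Put $h=h_i\circ c$, and let $g$ be the vector of generators of $I_i$ composed with $c$. By the \L ojasiewicz inequality on a compact part of $X$, we have $|h|^l\leq C|g|$ near $B$ for some $l$. Fix $\alpha$ and put $m=l(|\alpha|+1)$. Let $\mathbf g$ be the vector of all derivatives of $g$ of order less than $m$. We claim that
\begin{equation}\label{e:loj}
|\partial^\alpha h|^m\leq C'|\mathbf g|\quad\text{on }B.
\end{equation}
Suppose that $|\mathbf g(u)|\leq r^m$ with $r$ small. On the ball of radius $r$ about $u$, Taylor's formula gives $g=O(r^m)$, and hence $h=O(r^{|\alpha|+1})$. The Taylor polynomial of $h$ of order $|\alpha|$ at $u$ then obeys the same bound, so $\partial^\alpha h(u)=O(r)$. The constants are uniform in $u$, and \eqref{e:loj} follows.

By \eqref{e:loj}, the functions $(\partial^\alpha h)^{m+1}\bar{\mathbf g}_j/|\mathbf g|^2$ extend continuously by zero. So $(\partial^\alpha h)^{m+1}$ lies in the ideal of $A$ generated by the components $\mathbf g_j$. Therefore $\gamma_\p(I_i)=0$ implies $\gamma_\p(h_i)=0$, and $Y_i$ is not the piece of any prime.

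Write $\varphi(u)$ for the value of $\varphi$ at the maximal ideal of $u$. Fix $u_0$ in the interior of $B$. By Borel's lemma there is a smooth function $\psi$ with Taylor series $\varphi(u_0)$ at $u_0$. We claim that for each $\alpha$,
\begin{equation}\label{e:taylor}
\left|\varphi_\alpha(u)-\partial^\alpha\psi(u)/\alpha!\right|\leq|u-u_0|^2\quad\text{for $u$ near $u_0$.}
\end{equation}
Suppose that this fails along a sequence $u_k\to u_0$. Let $F$ be the ultrapower of $\CC$ with respect to a free ultrafilter on $\mathbb N$, and let $\rho$ be the class of the positive sequence $|u_k-u_0|$. Then
\[
R=\{x\in F\mid|x|\leq\rho^{-m}\text{ for some }m\in\mathbb N\}
\]
is a valuation ring. Its maximal ideal $\m$ consists of the $x$ with $|x|\leq\rho^m$ for all $m$. Evaluation along $(u_k)$ is a homomorphism $A\to R$, and it makes $\gamma$ into an admissible map to $R[[T]]$.

At the zero ideal of $R$, the element $\varphi_\alpha(0)$ is the class of the sequence $\varphi_\alpha(u_k)$. This follows from Lemma \ref{l:constructible}, because a basic set containing the kernel of $A\to F$ contains $u_k$ for almost all $k$ with respect to the ultrafilter.

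To compute $\varphi_\alpha(\m)$, define $\theta:\CC[[T]]\to(R/\m)[[T]]$ by sending the Taylor series of a smooth function at $u_0$ to the class of its Taylor series at the points $u_k$. This is well defined, since every derivative of a flat function is $O(|u-u_0|^m)$ for all $m$. It is a $\CC$-algebra homomorphism commuting with the $\partial_j$, and $\theta\circ\gamma_{u_0}=\gamma_\m$. So $\varphi(\m)=\theta(\varphi(u_0))$. That is, $\varphi_\alpha(\m)$ is the class of $\partial^\alpha\psi(u_k)/\alpha!$.

By Lemma \ref{l:special}, the sequence $\varphi_\alpha(u_k)-\partial^\alpha\psi(u_k)/\alpha!$ has its class in $\m$. But this class exceeds $\rho^2$ in absolute value. This contradiction proves \eqref{e:taylor}.

By \eqref{e:taylor}, each $\varphi_\alpha$ is differentiable, with $\partial_j\varphi_\alpha=(\alpha_j+1)\varphi_{\alpha+e_j}$. So $\varphi_0$ is smooth, with Taylor series $\varphi(u)$ at $u$. Letting $j_1,\dots,j_p$ vary gives the coefficients of $c^*\sigma$. A reparametrisation acts on Taylor series by substitution, so compatibility follows from uniqueness of the lifts and the chain rule.
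\end{proof}

\begin{example}
With $\tY=Y=X$, the theorem says that $h$-forms pull back along all smooth maps. By Theorem \ref{t:klt} this applies to all regular forms on the smooth locus of a klt variety. For the normalisation $t\mapsto(t^2,t^3)$ of the cusp and $\sigma=t$, we recover Joris's theorem \cite{Jor}.
\end{example}

\section{Homogeneous Forms and Rational Curves}\label{s:homogeneous}

Let $X$ be the linear quotient of $V$, and let $\sigma\in\Omega^p(X)$ be \emph{homogeneous of weight $k$}. This means that $k\geq0$ is an integer and dilation by $t>0$ multiplies $\sigma$ by $t^k$. Our goal is to show that $\sigma$ is algebraic. Testing regularity on planes is an idea of Bochnak and Siciak (see \cite{BKK}). We use linear planes to show that the coefficients of $\sigma$ are nearly holomorphic in the sense of Shimura \cite{Shi}. We then use real rational curves, constructed by the method of Koll\'ar \cite{Kol99}, to remove the remaining singularities.

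By Lemma \ref{l:free} we may assume that $V$ is free. We may also assume that $X$ is not a point.

\begin{lemma}\label{l:polynomial}
Let $B$ be a manifold, and let $F:B\times\RR^2\to Z$ be a smooth map that is a homogeneous polynomial of degree $e\geq1$ on each $\{b\}\times\RR^2$. Then the coefficients of $F^*\sigma$ are polynomials of degree at most $ek$ in the variables of $\RR^2$.
\end{lemma}
\begin{proof}
The form $F^*\sigma$ is smooth, including along $B\times\{0\}$, and has weight $ek$ under dilations of $\RR^2$. A smooth homogeneous function on $\RR^2$ is a polynomial.
\end{proof}

A smooth form on the real points of a complex manifold has a Taylor series at each point. We regard this series as a formal holomorphic form. It is compatible with pullback by holomorphic maps that preserve real points.

\begin{lemma}[Extension to the Cotangent Bundle]\label{l:cotangent}
The form $\sigma|_{X^\circ}$ extends to a holomorphic form on $T^*Q$.
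\end{lemma}
\begin{proof}
The submanifold $X^\circ\subset T^*Q$ is maximal totally real and projects diffeomorphically onto $Q$. Let $q$ be local holomorphic coordinates on $Q$, and $y$ the dual fibre coordinates. The $dq_i$ and $dy_i$ restrict to a complex coframe on $X^\circ$. The dual vector fields $\partial_{q_i}$, $\partial_{y_i}$ commute, and a function killed by all the $\partial_{y_i}$ is a holomorphic function of $q$. Write
\[
\sigma=\sum\sigma_{IJ}\,dq_I\wedge dy_J.
\]
It suffices to prove that $\partial_y^\alpha\sigma_{IJ}=0$ for $|\alpha|=k+1$. By descending induction, $\sigma_{IJ}$ is then a polynomial in $y$ with holomorphic coefficients. This extends $\sigma$ over the coordinate patch, and the extensions agree on overlaps by uniqueness.

Consider the variety of planes
\[
\mathcal L=\{(e_1,e_2)\in E^2\mid se_1+te_2\in N\text{ for all }s,t\in\CC\},
\]
with the evaluation map $\mathrm{ev}(e_1,e_2,s,t)=se_1+te_2$. Give $\mathcal L\times\CC^2$ the real structure whose real points satisfy $e_2=\bar e_1$ and $t=\bar s$. Then $\mathrm{ev}$ maps real points into $Z$. Writing $e_1=(v,u)$ and $e_2=(v',w)$, and regarding $\mu$ as bilinear on $V\times V^*$, the equations of $\mathcal L$ are
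\[
\mu(v,u)=0,\qquad\mu(v',w)=0,\qquad\mu(v,w)+\mu(v',u)=0.
\]
Let $z\in Z^\circ$, and consider the real point $e_1=(z,0)$, $e_2=(0,\bar z)$. The derivatives of the equations there are
\[
\mu(z,\dot u),\qquad\mu(\dot v',\bar z),\qquad\mu(\dot v,\bar z)+\mu(z,\dot w).
\]
They are jointly surjective, because $z$ and $\bar z$ have trivial stabilisers in $G$. So $\mathcal L$ is smooth at this point.

Let $\hat\sigma$ be the Taylor series of $\sigma$ at $[z]$. By Lemma \ref{l:polynomial} with $e=1$, the formal form $\mathrm{ev}^*\hat\sigma$ at $(e_1,e_2,1,1)$ is killed by the $(k+1)$st Lie derivative along $\partial_t$. Restrict it to the complex submanifold where $s=1$ and $v'=0$. There $(v,u)$ and $(v,w)$ range freely over $N^+$, and $\mathrm{ev}=(v,u+tw)$. Let $(q,y')$ and $(q,y'')$ be their images in $T^*Q$. These functions have independent differentials, and $\mathrm{ev}$ becomes $(q,y'+ty'')$. The coefficient of $dq_I\wedge dy'_J$ in the pullback is $\hat\sigma_{IJ}(q,y'+ty'')$. Differentiating $k+1$ times at $t=1$ gives
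\[
\sum_{|\alpha|=k+1}\frac{(y'')^\alpha}{\alpha!}\,(\partial_y^\alpha\hat\sigma_{IJ})(q,y'+y'')=0.
\]
The variables $y''$ and $y'+y''$ are independent. So each $\partial_y^\alpha\hat\sigma_{IJ}$ vanishes.
\end{proof}

Let $\sigma^+$ be the pullback of this extension to $N^+$. By the identity theorem it has weight $k$ under dilation by $\CC^\times$.

Let $\mathcal Z$ be the closure of $N^+$ in $E$. It is the Zariski closure of $Z$. So it is defined over $\RR$, and its real points are $Z$. Choose a projective resolution $P\to\PP(\mathcal Z)$, defined over $\RR$, that is an isomorphism over the smooth locus. Let $\partial P$ be the complement of $\PP(N^+)$ in $P$. The variety $P$ is rational over $\CC$, since it contains a vector bundle over an open subset of $\PP(V)$ as an open set. Recall that a map $f:\PP^1\to P$ is \emph{free} if $f^*T_P$ is globally generated.

\begin{lemma}[Real Curves Through a Divisor]\label{l:curves}
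Let $D$ be a component of $\partial P$ of codimension one. There is a non-constant free map $f:\PP^1\to P$, defined over $\RR$, that takes $\RR\PP^1$ into $\PP(Z^\circ)$ and meets $D$ at a smooth point of $\partial P$.
\end{lemma}
\begin{proof}
Take a non-zero $z\in Z^\circ$, and let $\ell$ be the real line $(s:t)\mapsto[sz,t\bar z]$. It lies in the union of $\PP(N^+)$ and its conjugate, and hence in the smooth locus. Its real points lie in $\PP(Z^\circ)$. It is free, because its deformations $[sv,tw]$, with $(v,w)\in N^+$, dominate $P$.

In a smooth projective rationally connected variety, every finite set lies on a free rational curve \cite[IV.3.9]{Kol96}. Choose such a curve $g$ through the non-real point $[z,0]$ of $\ell$ and through a point $x\in D$ at which $\partial P$ is smooth. Its conjugate $\bar g$ passes through $[0,\bar z]$.

Let $\mathcal C\to\mathbb A^1$ be the blow-up of $\ell\times\mathbb A^1$ at these two conjugate points of the fibre over $0$. The curves $\ell$, $g$ and $\bar g$ define a real map $f_0:\mathcal C_0\to P$. The bundle $f_0^*T_P$ is globally generated on each component of the tree $\mathcal C_0$. So its $H^1$ vanishes, even after twisting down by a smooth point of $\mathcal C_0$ on $\ell$. By \cite[II.1.7]{Kol96}, the scheme of maps from the fibres of $\mathcal C$ to $P$ is smooth over $\mathbb A^1$ at $f_0$. Hence $f_0$ extends to an analytic family $f_\varepsilon:\mathcal C_\varepsilon\to P$ that is real for real $\varepsilon$.

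For small real $\varepsilon\neq0$, the map $f_\varepsilon$ is free by semicontinuity. Its real points lie in $\PP(Z^\circ)$, as this set is open in $\PP(Z)$. It meets $D$ near $x$, because $g$ passes through $x$ and is not contained in $D$.
\end{proof}

\begin{theorem}[Homogeneous Forms are Algebraic]\label{t:homogeneous}
Every homogeneous diffeological form on a linear quotient is algebraic.
\end{theorem}
\begin{proof}
Let $L\to P$ be the pullback of the tautological $\CC^\times$-bundle on $\PP(E)$. It contains $N^+\smallsetminus\{0\}$ as the preimage of $P\smallsetminus\partial P$. We first show that $\sigma^+$ extends holomorphically to $L$.

Take $D$ and $f$ as in Lemma \ref{l:curves}. Since $f$ is free, the space of maps $\PP^1\to P$ is smooth at $f$, and evaluation is a submersion near $\{f\}\times\PP^1$ \cite[II.3.5]{Kol96}. Let $B$ be a small ball about $f$ in this space. The composite maps to $\PP(E)$ are given by homogeneous polynomial maps $\CC^2\to E$ of some degree $e\geq1$. We choose these to depend holomorphically on $b\in B$, and to be real for real $b$. They define a holomorphic submersion
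\[
F:B\times(\CC^2\smallsetminus\{0\})\to L.
\]
On real points they give a map into $Z$, to which Lemma \ref{l:polynomial} applies. So near a real point, the holomorphic form $F^*\sigma^+$ is a polynomial in the variables of $\CC^2$ with coefficients holomorphic in $b$. After shrinking $B$, it agrees with this polynomial form on the whole connected set $F^{-1}(N^+)$. Hence it extends to the domain of $F$. Using a local section of $F$, we see that $\sigma^+$ extends across some point over $D$ at which $\partial P$ is smooth.

A holomorphic function that extends across one point of a connected smooth hypersurface extends across all of it, as its negative Laurent coefficients vanish. Applying this to each $D$, and then Hartogs' theorem, we extend $\sigma^+$ to $L$.

Forms of weight $k$ on $L$ are the sections of an algebraic vector bundle on the projective variety $P$. So $\sigma^+$ is algebraic by GAGA. Thus $\sigma$ is a rational form on $\tY$ whose pullback to $L$ is regular.

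Let $\widetilde{\mathcal Z}$ be the normalisation of $\mathcal Z$. The map $\widetilde{\mathcal Z}\git G\to\tY$ is finite and dominant, and hence surjective. So $L$ maps onto the complement of the vertex of $\tY$. Each prime divisor $\Delta\subset\tY$ is therefore dominated by a divisor of $L$. At a general point of the latter there is a germ of a submanifold that maps to $\tY$ by
\[
(x_1,x_2,\dots,x_{2n})\mapsto(x_1^m,x_2,\dots,x_{2n}),
\]
where $\Delta$ is the zero set of the first coordinate. A form with a pole along $\Delta$ pulls back under this map to a form with a pole. So $\sigma$ has no poles, and it is regular on $\tY_\reg$.
\end{proof}

\section{Diffeological Forms on the Symplectic Quotient}\label{s:main}

We pass from homogeneous forms to arbitrary ones by a Taylor expansion in the dilation parameter. The remainder is controlled by induction, since this parameter can be treated as an extra coordinate on which the group acts trivially.

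\begin{proposition}\label{p:taylor}
Let $X$ be a linear quotient, $O\subseteq X$ an open set, and $\sigma$ a smooth $p$-form on $O^\circ$. Assume one of the following.
\begin{enumerate}
\item[(i)] $\sigma$ is the restriction of a diffeological form on $O$.
\item[(ii)] $\sigma(\xi_{f_1},\dots,\xi_{f_p})$ extends to an element of $\cA(O)$ for all $f_1,\dots,f_p\in\CIN(X)$.
\end{enumerate}
Then $\sigma$ is of algebraic type.
\end{proposition}
\begin{proof}
We present the two cases together. The proof of (i) does not use (ii), and so we may use (i) for all groups when proving (ii).

We use induction on the dimension and number of components of $K$. At a point whose stabiliser is a proper subgroup, the conclusion follows from Lemmas \ref{l:slice} and \ref{l:change}. This applies to every $K$-module, and in particular to $\CC\oplus V$. It remains to treat a point of $V^K$, which we may take to be the origin. We may assume that $X_1$ is not a point.

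Write points of $X=V^K\times X_1$ as $(a,x)$, and put $\delta_t(a,x)=(a,tx)$. Take products of constant forms $da_I$ with homogeneous generators of $\Omega_\alg(X_1)$. This gives generators $\tau_j$ of $\Omega^p_\alg(X)$ with $\delta_t^*\tau_j=t^{k_j}\tau_j$. Fix a large integer $e$ and a small $\varepsilon>0$. For small $t>0$, put
\[
\sigma_t=t^e\delta_t^*\sigma\quad\text{on }R^\circ,\qquad R=\{|a|<\varepsilon,\ \tfrac12<|x|<2\}.
\]

\emph{Step 1. There are invariant smooth functions $f_j$ on $\RR\times V$ with $\sigma_t=\sum f_j(t,a,x)\tau_j$ for small $t>0$.}

Regard $t$ as the real part of the coordinate on the first factor of $\CC\times X$. In case (i), pull $\sigma$ back by $(t,a,x)\mapsto(a,tx)$. This gives a diffeological form on a neighbourhood of $\{0\}\times\overline R$ in $\CC\times X$.

In case (ii), let $y$ run over linear coordinates on $V^K$ and homogeneous generators of the invariants of $V_1$. The fields $\xi_y$ span the tangent spaces of $X^\circ$, and every $\xi_f$ is a $\CIN(X)$-combination of them. Each $(\delta_t)_*\xi_y$ is an integer power of $t$ times $\xi_y$. So for large $e$,
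\begin{equation}\label{e:values}
\sigma_t(\xi_{y_1},\dots,\xi_{y_p})=t^{m}\,\sigma(\xi_{y_1},\dots,\xi_{y_p})\circ\delta_t
\end{equation}
with $m\geq0$ depending on the $y_i$. The right side is diffeologically smooth in $(t,a,x)$ for $t$ of either sign. Hence $\sigma_t$ extends to a form near $\{0\}\times\overline R$, with no components along $\CC$, that satisfies (ii).

In both cases the form is of algebraic type at points with $x\neq0$, by induction. Use a partition of unity near the compact set $\{0\}\times\overline R$, and discard the components along $\CC$. This gives the $f_j$.

Let $\sigma^{(k)}=\frac1{k!}\sum\partial_t^kf_j(0,a,x)\tau_j$ be the Taylor coefficients of $\sigma_t$.

\emph{Step 2. We have $\sigma^{(k)}=\sum g_{jk}(a,x)\tau_j$, where $g_{jk}$ is a homogeneous invariant polynomial of degree $k-e-k_j$ on $V_1$ with coefficients smooth in $a$.}

Write $\sigma^{(k)}=\sum da_I\wedge\sigma^{(k)}_I(a)$. From $\delta_s^*\sigma_t=s^{-e}\sigma_{st}$ we see that $\sigma_I^{(k)}(a)$ has weight $k-e$. We claim that it is an algebraic form on $X_1$.

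In case (i), let $c$ be a plot of $X_1$. Pull $\sigma$ back by $(t,a,u)\mapsto(a,tc(u))$, which is defined near $t=0$. Discard the terms containing $dt$, and take the coefficient of $t^{k-e}da_I$ in the Taylor expansion. This extends $\sigma_I^{(k)}(a)$ to a homogeneous diffeological form on $X_1$, which is zero if $k<e$. It is algebraic by Theorem \ref{t:homogeneous}.

In case (ii), the functions $\sigma(\xi_{y_1},\dots,\xi_{y_p})$ are of algebraic type, by (i) in degree zero. So the Taylor coefficients of \eqref{e:values} are algebraic functions of $x$. Thus the values of $\sigma_I^{(k)}(a)$ on the fields $\xi_y$ extend to regular functions on $(Y_1)_\reg$, where $Y_1$ is the complexification of $X_1$. These fields span the tangent bundle of $(Y_1)_\reg$, by Proposition \ref{p:normalisation}(1). The values respect the linear relations among the fields, because they do so on a Zariski dense set. So they define a regular form on $(Y_1)_\reg$. This proves the claim.

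Algebraic forms of a given weight make up a finite-dimensional space. The values of $\sigma_I^{(k)}(a)$ at points depend smoothly on $a$, and hence so do its coordinates in a basis. Expressing this basis in terms of the generators completes Step 2.

\emph{Step 3. The remainder.}

Shrinking $\varepsilon$, Borel's lemma and averaging give invariant smooth functions $g_j$ on $V$ with Taylor series $\sum_kg_{jk}$ along $V^K\cap\{|a|<\varepsilon\}$. Subtract $\sum g_j\tau_j$ from $\sigma$, and $t^{e+k_j}g_j(a,tx)$ from $f_j$. We may then assume that every $\sigma^{(k)}$ is zero. That is,
\[
\sum_j\partial_t^kf_j(0,a,x)\tau_j=0\quad\text{on }R^\circ\text{ for every }k.
\]
Let $\chi$ be a bump function equal to one near $0$. If $\lambda_k\to\infty$ fast enough, the functions
\[
f'_j=\sum_k\chi(\lambda_kt)\,\frac{t^k}{k!}\,\partial_t^kf_j(0,\cdot)
\]
are smooth on $\RR\times V$, and have the same Taylor series at $t=0$ as the $f_j$. They satisfy $\sum f'_j\tau_j=0$ on $R^\circ$. Replacing $f_j$ by $f_j-f'_j$, we may assume that each $f_j$ is flat at $t=0$.

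Step 1 says that $\sigma=\sum t^{-e-k_j}f_j(t,a,x)\tau_j$ at the point $(a,tx)$. Taking $|x|=1$, we obtain $\sigma=\sum F_j\tau_j$ near the origin, where
\[
F_j(a,v)=|v|^{-e-k_j}f_j\big(|v|,a,v/|v|\big),\qquad v\in V_1\smallsetminus\{0\}.
\]
By flatness, $F_j$ extends by zero to an invariant smooth function.
\end{proof}

We can now prove the main result.

\begin{theorem}[Differential Forms on a Symplectic Quotient]\label{t:main}
Let $X$ be the symplectic quotient of a Hamiltonian action of a compact Lie group, and let $\sigma$ be a smooth $p$-form on $X^\circ$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sigma$ extends to a form for the quotient diffeology.
\item[(b)] $\sigma$ extends to a form for the diffeology $\Pi\CIN(X)$.
\item[(c)] $\sigma$ is of algebraic type in some, and then every, linear chart about each point.
\item[(d)] $\sigma(\xi_{f_1},\dots,\xi_{f_p})$ extends to an element of $\cA(X)$ for all $f_1,\dots,f_p\in\CIN(X)$.
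\end{enumerate}
The extensions are unique.
\end{theorem}
\begin{proof}
Uniqueness is Lemma \ref{l:unique}, and it makes all four conditions local. Since $\cD\subseteq\Pi\CIN(X)$, (b) implies (a). By Proposition \ref{p:taylor}, each of (a) and (d) implies (c) in every linear chart.

To deduce (b) and (d) from (c), we may assume that $X$ is linear and $\sigma$ is algebraic. By Proposition \ref{p:normalisation}(1) and Theorem \ref{t:klt}, $\sigma$ is an $h$-form on $\tY$. A plot of $\Pi\CIN(X)$ is a smooth map into $Y$ with image in $X$, and $\nu$ is one-to-one over $X$ by Proposition \ref{p:normalisation}(3). So Theorem \ref{t:pullback} gives (b).

If the $f_i$ are invariant polynomials, then $\sigma(\xi_{f_1},\dots,\xi_{f_p})$ is a regular function on $Y_\reg$. It lies in $\cA(X)$ by what we have just proved, in degree zero. The chain rule now gives (d) for all $f_i$.
\end{proof}

\begin{corollary}[Functoriality]\label{c:functorial}
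Let $X$ and $X'$ be symplectic quotients, possibly by different groups. Every map $F:X\to X'$ with $F^*\CIN(X')\subseteq\CIN(X)$ induces, functorially, a homomorphism of differential graded algebras $F^*:\Omega(X')\to\Omega(X)$. In particular, $\Omega(X)$ depends only on the differential space $(X,\CIN(X))$.
\end{corollary}
\begin{proof}
Such a map takes plots of $\Pi\CIN(X)$ to plots of $\Pi\CIN(X')$. Apply the equivalence of (a) and (b).
\end{proof}

The map $F$ need not lift to the zero levels or respect the strata, and its image may lie in the singular set.

Recall from \cite[Chapter 2]{W} that $\CIN(X)$ is \emph{reflexive} if it contains every function that is smooth along all plots of $\Pi\CIN(X)$. Equivalently, it is the ring of functions of a Fr\"olicher space.

\begin{corollary}[Boman's Theorem for Symplectic Quotients]\label{c:reflexive}
In a linear chart, $\cA(X)$ is the $\CIN(X)$-module generated by $\cO(\tY)$. The following are equivalent: $\CIN(X)$ is reflexive; $\cA(X)=\CIN(X)$; the complexification of every linear chart is normal.
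\end{corollary}
\begin{proof}
The first statement and the first equivalence are the case $p=0$ of the theorem. They show that normality implies $\cA(X)=\CIN(X)$. Conversely, assume this equality, and let $g\in\cO(\tY)$ have weight $k$. Near the origin, $g$ is the restriction of an invariant smooth function $f$ on $V$. From $g(x)=t^{-k}f(tx)$ we see that $g$ is the restriction of the Taylor term of $f$ of degree $k$. So $g\in\cO(Y)$.
\end{proof}

By the results of \cite{HSS} quoted in Section \ref{s:complex}, these conditions hold for all quotients by tori or by $\mathrm{SU}(2)$, and for the linear quotients of $3$-large representations. In general, $(X,\cA(X))$ is a locally compact subcartesian space, with charts given by generators of $\cO(\tY)$.

\begin{remark}[Sjamaar Forms]
Sjamaar's complex is a subcomplex of $\Omega(X)$ by \cite{W}, and it can be computed in linear charts \cite{Sja}. Theorem \ref{t:main} and the Taylor argument just given reduce the comparison asked for in \cite[Appendix B]{KW} to algebra. The two complexes are equal if and only if, in every linear chart, each of finitely many generators of $\Omega_\alg$ pulls back to $Z^\circ$ as the restriction of a polynomial form on $V$. We do not claim that this always happens.
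\end{remark}

\section{Vector Fields and Poisson Cohomology}\label{s:vector}

On a symplectic manifold, contraction with $\omega$ identifies vector fields with $1$-forms. We show that the same is true on every symplectic quotient, and draw the usual consequences. In this section functions and forms are real, and $\cA=\cA(X)$. When $X$ is reflexive, $\cA$ is the ring of Arms, Cushman and Gotay. Let $\Der^p\cA$ be the space of alternating maps $\cA^p\to\cA$ that are derivations in each argument.

\begin{theorem}[Non-Degeneracy]\label{t:nondeg}
The ring $\cA$ is a Poisson subalgebra of $\CIN(X^\circ)$. The map
\[
\Omega^p(X)\to\Der^p\cA,\qquad\sigma\mapsto\big((f_1,\dots,f_p)\mapsto\sigma(\xi_{f_1},\dots,\xi_{f_p})\big),
\]
is an isomorphism. In particular, $\xi\mapsto\xi\hook\omega$ is an isomorphism from $\Der\cA$ onto $\Omega^1(X)$. Moreover, $\Omega^p(X)$ is the space of alternating $\cA$-multilinear maps $(\Der\cA)^p\to\cA$.
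\end{theorem}
\begin{proof}
Let $\xi$ be a vector field on $X^\circ$ with $\xi\hook\omega\in\Omega^1(X)$. By (c) of Theorem \ref{t:main}, it is locally a $\CIN(X)$-combination of regular vector fields on $Y_\reg$. Hence a diffeological form evaluated on such fields gives an element of $\cA$. This applies to $\xi_f$ for $f\in\cA$, since $df\in\Omega^1(X)$. So the map is well defined. Taking $\sigma=\omega$ shows that $\cA$ is closed under the bracket. The map is injective by Lemma \ref{l:unique}.

The ring $\cA$ contains bump functions, and all compactly supported smooth functions on $X^\circ$. So an element of $\Der^p\cA$ is given on $X^\circ$ by a smooth $p$-vector field. The form corresponding to it under $\omega$ satisfies (d), and so lies in $\Omega^p(X)$. In the same way, an alternating multilinear map on $\Der\cA$ is given on $X^\circ$ by a smooth form satisfying (d).
\end{proof}

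In particular, $\omega$ is a symplectic form on $\Der\cA$ in the sense of \cite{HCS}. The \emph{Poisson cohomology} of $\cA$ is the cohomology of $\Der^\bullet\cA$ with the Lichnerowicz differential.

\begin{corollary}[Poisson Cohomology]\label{c:poisson}
The Poisson cohomology of $\cA$, the cohomology of $\Omega(X)$, and the singular cohomology $H^\bullet(X;\RR)$ are isomorphic.
\end{corollary}
\begin{proof}
The isomorphism of Theorem \ref{t:nondeg} intertwines the two differentials up to sign, because it does so on the symplectic manifold $X^\circ$. The rest is the argument of \cite{Sja}. In a linear chart, $(t,x)\mapsto tx$ is a diffeologically smooth contraction of a ball, and the usual homotopy operator, applied plot by plot, gives a Poincar\'e lemma. So the sheaves $\Omega^p$ form a fine resolution of $\RR$ on the locally contractible space $X$.
\end{proof}

To integrate derivations we need one more lemma.

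\begin{lemma}\label{l:weight}
Let $X$ be the linear quotient of a module $V$ with $V^K=0$. Then every algebraic $1$-form of weight at most one is zero.
\end{lemma}
\begin{proof}
The torus that scales $V$ and $V^*$ separately acts on $\tY$. We may assume that the form $\sigma$ has weight $(a,b)$ for this torus, with $a+b\leq1$. Conjugation exchanges $a$ and $b$, so we may assume that $b\leq0$. On the open subset $T^*Q'$ of $\tY$, the integer $b$ is the weight for scaling the fibres. So $\sigma$ is zero, or is pulled back from $Q'$. It therefore suffices to show that $\sigma$ vanishes on the zero section.

By Proposition \ref{p:normalisation}(2), there is a $G$-invariant morphism $j:V\to V\git G\subseteq\tY$ that dominates the zero section and commutes with dilations. Since $\sigma$ is an $h$-form, $j^*\sigma$ is an invariant polynomial $1$-form on $V$ of weight at most one. It is constant, and hence zero because $V^K=0$.
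\end{proof}

\begin{theorem}[Derivations are Vector Fields]\label{t:flows}
Every derivation of $\CIN(X)$ extends uniquely to $\cA$. Every derivation of $\CIN(X)$ or of $\cA$ has a local flow on the corresponding subcartesian space, and this flow preserves the strata. The orbits of the family of all vector fields are exactly the orbit-type strata.
\end{theorem}
\begin{proof}
A derivation of $\CIN(X)$ is a vector field $\xi$ on $X^\circ$ such that $\xi\hook\omega$ satisfies (d). This gives the extension.

Let $\xi\in\Der\cA$, and work in a linear chart $V^K\times X_1$. By (c), $\xi$ is a smooth combination of constant fields on $V^K$ and homogeneous regular vector fields on $(Y_1)_\reg$. A field of the second kind that lowers weights corresponds under $\omega$ to a $1$-form of weight at most one. So it is zero by Lemma \ref{l:weight}. Hence $\xi(y)$ vanishes on $V^K\times\{0\}$ for every $y\in\cO(\tY_1)$ of positive weight. That is, $\xi$ is tangent to the stratum through the origin.

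Thus $\xi$ restricts to a vector field on each stratum. Through each point there is then an integral curve, defined on an open interval, that lies in the stratum. Integral curves on a subcartesian space are unique \cite[\S4]{Sni}. So every maximal integral curve has an open domain and stays in one stratum. On a locally compact subcartesian space, a derivation whose maximal integral curves have open domains has a local flow \cite[\S4]{Sni}. Finally, the Hamiltonian flows are already transitive on each stratum \cite{SL}.
\end{proof}

So $\Vect(X)$ and the Hamiltonian vector fields have the same orbits, also at a critical value of the momentum map. The strata of any smoothly locally trivial stratification lie in orbits, so there is no such stratification coarser than the one by orbit type. The inclusion $X\to M/K$ maps strata into strata, and so it is orbital. This gives affirmative answers to the two questions in \cite[Chapter 4]{W}.

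\begin{corollary}[Moser's Theorem]\label{c:moser}
Let $X$ be compact and connected, of dimension $2n$. Let $\alpha_t$ be the family of $1$-forms on $X$ defined by a diffeological $1$-form on $\RR\times X$, with $\alpha_0=0$. Put $\omega_t=\omega+d\alpha_t$. Then $\omega_t^n=g\,\omega^n$ for some $g\in\cA(\RR\times X)$. If $g$ has no zeros on $[0,1]\times X$, there is an isotopy $\phi_t$ of $(X,\cA)$, preserving the strata, with $\phi_t^*\omega_t=\omega$ for $0\leq t\leq1$.
\end{corollary}
\begin{proof}
The form $\omega^n$ has no zeros on $Y_\reg$. So by (c), applied to $\CC\times X$, every smooth family of $2n$-forms on $X$ is an $\cA(\RR\times X)$-multiple of $\omega^n$. This gives $g$.

For $t$ near $[0,1]$, define $\xi_t$ on $X^\circ$ by $\xi_t\hook\omega_t=-\dot\alpha_t$. For $f\in\cA(\RR\times X)$, with $d$ taken along $X$, we have
\[
g\,\xi_t(f)\,\omega^n=-n\,df\wedge\dot\alpha_t\wedge\omega_t^{n-1}.
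\]
So $\xi_t(f)$ is diffeologically smooth in $(t,x)$. After a cut-off in $t$, the field $\partial_t+\xi_t$ is thus a derivation on $\CC\times X$. It has a local flow by Theorem \ref{t:flows}. Since $X$ is compact, this flow defines $\phi_t$ for $0\leq t\leq1$. Cartan's formula on $X^\circ$ shows that $\phi_t^*\omega_t$ is constant in $t$.
\end{proof}

\end{document}
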